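\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{R\'enyi entanglement entropies of the free Fermi gas:\\ an elementary proof of the enhanced area law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leschke, Sobolev, and Spitzer [Phys.\ Rev.\ Lett.\ \textbf{112}, 160403 (2014)] established the Gioev--Klich formula for all R\'enyi entanglement entropies of the free Fermi-gas ground state. They relied on Sobolev's proof of the Widom conjecture. We give a short proof from first principles, valid in every dimension and for arbitrary bounded Lipschitz regions in position and momentum space. Its main step is a commutator identity which reduces all polynomial traces to the variance of the particle number. No pseudo-differential calculus and no solvable one-dimensional model are needed.
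\end{abstract}

When the ground state of non-interacting fermions in $\R^d$ is restricted to a region of linear size $L$, its entropy grows like $L^{d-1}\ln L$. Gioev and Klich \cite{GK} predicted the coefficient from a conjecture of Widom \cite{W82}, and Leschke, Sobolev, and Spitzer \cite{LSS} proved their formula for R\'enyi entropies of every order. The argument in \cite{LSS} is brief because it has two substantial inputs. The first is Widom's trace formula for smooth test functions. It is due to Landau and Widom \cite{LW} for $d=1$. For $d\ge2$ it is the subject of Sobolev's memoir \cite{S13}, where a multi-scale analysis leads back to the one-dimensional case, and of its sequel \cite{S15}. The second input is a Schatten quasi-norm estimate \cite{S14}.

Both inputs have been revisited recently. Fournais, Larsen, Seiringer, and Solovej \cite{FLSS} extended the trace formula for polynomials to sets of finite perimeter. (We know their result through the accounts in \cite{KL,MZ} and have not been able to compare the proofs.) Kulikov and Larsen \cite{KL} and Azimifard \cite{Az} obtained refined eigenvalue bounds for rough regions. Ma and Zheng \cite{MZ} treated fermions in an external potential by means of a microlocal normal form and a Hardy-space model.

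The purpose of this Letter is to show that the first and harder input follows from its quadratic case by an argument of about one page. The argument uses the commutativity of convolution, the cyclicity of the trace, and the Cauchy--Schwarz inequality. The Fermi surface is never parametrized, and no boundary is straightened. We also prove the quadratic case and the quasi-norm estimate, so that none of the results above is assumed.

\paragraph{The theorem.}
We first fix the setting.
\begin{itemize}
\item[(a)] The Fermi sea $\Gamma\subset\R^d$ and the spatial region $\Omega\subset\R^d$ are bounded Lipschitz domains, not necessarily connected. For $d=1$ this means finite unions of bounded intervals of positive length with disjoint closures.

\item[(b)] The area measures on $\partial\Gamma$ and $\partial\Omega$ are called $\sigma$ and $\tau$, and the exterior unit normals are called $m$ and $n$. We put
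\[
J:=(2\pi\hbar)^{1-d}\int_{\partial\Gamma}\int_{\partial\Omega}|m(p)\cdot n(q)|\dd\tau(q)\dd\sigma(p).
\]
For $d=1$ the measures count endpoints and the normals are $\pm1$, so that $J=|\partial\Gamma||\partial\Omega|$.

\item[(c)] Let $Q$ and $P=-i\hbar\nabla$ be the position and momentum operators on $\mathrm L^2(\R^d)$, and let $\chi_A$ be the indicator function of a set $A$. The reduced ground state has the one-particle density operator $D(\Gamma,\Omega):=\chi_\Omega(Q)\chi_\Gamma(P)\chi_\Omega(Q)$. Its R\'enyi entropy of order $\alpha>0$ is $S_\alpha(\Gamma,\Omega):=\Tr h_\alpha(D(\Gamma,\Omega))$, where
\[
h_\alpha(t):=\frac{\ln[t^\alpha+(1-t)^\alpha]}{1-\alpha}\quad(\alpha\ne1),\qquad h_1(t):=-t\ln t-(1-t)\ln(1-t).
\]
\end{itemize}

\begin{thm}
Let $\Gamma$ and $\Omega$ be as in (a). Let $g$ be continuous on $[0,1]$ with $|g(t)|\le C[t(1-t)]^\beta$ for some $C,\beta>0$. Then, as $L\to\infty$,
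\begin{equation}\label{widom}
\Tr g\big(D(\Gamma,L\Omega)\big)=I(g)\,J\,L^{d-1}\ln L+o(L^{d-1}\ln L),\qquad
I(g):=\frac1{4\pi^2}\int_0^1\frac{g(t)\dd t}{t(1-t)}.
\end{equation}
In particular, for every $\alpha>0$,
\begin{equation}\label{entropy}
S_\alpha(\Gamma,L\Omega)=\frac{1+\alpha}{24\alpha}\,J\,L^{d-1}\ln L+o(L^{d-1}\ln L).
\end{equation}
\end{thm}

\noindent Some remarks on the statement and on the origin of the ideas precede the proof.
\begin{itemize}
\item[(i)] Formula \eqref{entropy} is the theorem of \cite{LSS}, without the piece-wise $\mathrm C^3$- and $\mathrm C^1$-smoothness assumed there for $\partial\Gamma$ and $\partial\Omega$. This generality is also accessible through \cite{FLSS,KL,Az}. Our contribution is the proof, above all that of Lemma~\ref{virial}.

\item[(ii)] In that proof we multiply a convolution kernel by a sign function, which amounts to a Hilbert transformation of its symbol, and take the trace of a commutator. This was suggested by the role of the Wiener--Hopf splitting and of the Helton--Howe trace formula in the strong Szeg\H o theorem \cite{HH,W76}. The conclusion, that only the variance of the particle number matters to leading order, is familiar in physics \cite{KLev,CMV}.

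\item[(iii)] The other ingredients are known in substance. For smooth boundaries Lemma~\ref{variance} was announced in \cite{GK} and proved in \cite{HLS}. The expansion \eqref{cov} is classical, see \cite{Gal}, and Fourier tail bounds like the one behind \eqref{moments} were used in this context by Gioev \cite{Gio}. Lemma~\ref{schatten} is due to Sobolev \cite{S14}. Our proof of it shares the dyadic counting with \cite{S14,KL,MZ}, and the band-limited smoothing and the Taylor expansion with \cite{Az}. The passage to non-smooth $g$ follows \cite{LSS}.
\end{itemize}

\paragraph{Proof of the theorem.}
Replacing $\Gamma$ by $\Gamma/\hbar$, we may take $\hbar=1$. For $L\ge2$ put
\[
N:=L^{d-1}\ln L,\quad E:=\chi_{L\Gamma}(P),\quad F:=\chi_\Omega(Q),\quad T:=FEF,\quad H:=(1-F)EF.
\]
A dilatation shows that $T$ is unitarily equivalent to $D(\Gamma,L\Omega)$. Since $E$ and $F$ are projections,
\[
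0\le T\le1,\qquad \|H\|\le1,\qquad H^*H=T(1-T).
\]
We write $\|A\|_\kappa^\kappa:=\Tr(A^*A)^{\kappa/2}$, so that $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Constants $C$ may change from line to line, but never depend on $L$. The theorem rests on three statements.

\begin{lem}[Variance]\label{variance}
$\Tr T(1-T)=\|H\|_2^2=JN/(4\pi^2)+o(N)$.
\end{lem}

\begin{lem}[Reduction to the variance]\label{virial}
If $f$ is a polynomial with $f(0)=f(1)=0$, then
\[
\Tr\big[f'(T)\,T(1-T)\big]=o(N).
\]
\end{lem}

\begin{lem}[Spectral edges]\label{schatten}
If $0<\kappa\le1$, then $\|H\|_\kappa^\kappa\le C_\kappa N$.
\end{lem}

Let us deduce the theorem. Lemma~\ref{virial} with $f(t)=t^{\ell+1}-t$, together with Lemma~\ref{variance}, gives
\[
\Tr\big[T^\ell\,T(1-T)\big]=\frac{\Tr T(1-T)}{\ell+1}+o(N)=\frac{JN}{4\pi^2}\int_0^1t^\ell\dd t+o(N),\qquad \ell=0,1,2,\dots
\]
Hence \eqref{widom} holds for all polynomials vanishing at $0$ and $1$.

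For general $g$ fix $0<\gamma<\min\{\beta,1/2\}$. For each $\varepsilon>0$ there is a polynomial $g_\varepsilon$ with
\[
|g(t)-g_\varepsilon(t)|\le\varepsilon\,[t(1-t)]^\gamma,\qquad t\in[0,1].
\]
To find it, cut $g$ off continuously near $0$ and $1$, using $\gamma<\beta$, and then apply the Weierstrass theorem to the cut-off function divided by $t(1-t)$. By Lemma~\ref{schatten}, $g(T)$ is trace class and
\[
|\Tr g(T)-\Tr g_\varepsilon(T)|\le\varepsilon\|H\|_{2\gamma}^{2\gamma}\le\varepsilon\,C_{2\gamma}N .
\]
Also $I(g_\varepsilon)=I(g)+O(\varepsilon)$. Letting first $L\to\infty$ and then $\varepsilon\downarrow0$ proves \eqref{widom}. The function $h_\alpha$ satisfies the hypothesis with any positive $\beta<\min\{\alpha,1\}$, and $I(h_\alpha)$ is evaluated in the Appendix. This gives \eqref{entropy}.

It remains to prove the lemmas. For the first two we need an estimate on translated sets and one on the kernel of $E$.

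\medskip
\noindent\emph{Translated sets.}
Put $V_\Omega(z):=|(\Omega+z)\setminus\Omega|$. By a \emph{cut-off} we mean a smooth function $\varphi:\R^d\to[0,1]$ with bounded gradient, independent of $L$. We claim that
\begin{gather}
\int_{(\Omega+z)\setminus\Omega}\varphi\dd x\le\int_{\partial\Omega}\varphi\,(n\cdot z)_+\dd\tau+|\partial\Omega|\,\|\nabla\varphi\|_\infty|z|^2,\label{flux}\\
V_\Omega(z)=\frac12\int_{\partial\Omega}|n\cdot z|\dd\tau+o(|z|)\qquad(z\to0).\label{cov}
\end{gather}
Indeed, for smooth $\psi$ the divergence theorem gives
\begin{equation}\label{gauss}
\int_{\Omega+z}\psi\dd x-\int_\Omega\psi\dd x=\int_0^1\!\int_{\partial\Omega}\psi(q+sz)\,n(q)\cdot z\dd\tau(q)\dd s .
\end{equation}
Take for $\psi$ the product of $\varphi$ and a mollification of the indicator function of $(\Omega+z)\setminus\Omega$. Then $0\le\psi\le\varphi$, and \eqref{flux} follows when the mollification is removed. The choices $\varphi=1$ in \eqref{flux} and $\psi=1$ in \eqref{gauss} show that $V_\Omega(z)\le\int(n\cdot z)_+\dd\tau=\frac12\int|n\cdot z|\dd\tau$.

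Conversely, if $\psi$ is a cut-off, the left side of \eqref{gauss} is at most $V_\Omega(z)$. So for each unit vector $e$ we have $\liminf_{s\downarrow0}V_\Omega(se)/s\ge\int\psi\,n\cdot e\dd\tau$. Letting $\psi$ tend in $\mathrm L^1(\tau)$ to the indicator function of $\{n\cdot e>0\}$ proves \eqref{cov} along every ray. The convergence is uniform in $e$, because $|V_\Omega(z)-V_\Omega(z')|\le V_\Omega(z-z')\le C|z-z'|$. The same statements hold for $\Gamma$.

\medskip
\noindent\emph{The kernel.}
The projection $E$ has the integral kernel $k(x-y)$, where
\[
k(z):=(2\pi)^{-d}\int_{L\Gamma}e^{ip\cdot z}\dd p=\overline{k(-z)} .
\]
Let $\mathrm d\mu(z):=|k(z)|^2\dd z$. By Plancherel's theorem,
\begin{equation}\label{planch}
\int\big(1-\cos(p\cdot z)\big)\dd\mu(z)=(2\pi)^{-d}L^d\,V_\Gamma(p/L)\le CL^{d-1}\min\{L,|p|\}.
\end{equation}
If $|z|>R$, the mean of $1-\cos(p\cdot z)$ over the ball $|p|\le1/R$ exceeds a positive constant depending only on $d$. Hence $\mu\{|z|>R\}\le CL^{d-1}\min\{L,1/R\}$. Integrating over $0<R<1$ against $2R\dd R$ and against $\mathrm dR$, we get
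\begin{equation}\label{moments}
\int\min\{1,|z|^2\}\dd\mu\le CL^{d-1},\qquad \int\min\{1,|z|\}\dd\mu\le C_0N,
\end{equation}
where $C_0$ depends only on $\Gamma$. Consequently, every bounded measurable function $w$ independent of $L$ satisfies
\begin{equation}\label{small}
\limsup_{L\to\infty}\frac1N\int|w|\dd\mu\le C_0\limsup_{z\to0}\frac{|w(z)|}{|z|}.
\end{equation}
For if $c$ exceeds the last upper limit, then $|w(z)|\le c\min\{1,|z|\}+C\min\{1,|z|^2\}$ for $z\neq0$.

\begin{proof}[Proof of Lemma~\ref{variance}]
Integrating the squared modulus of the kernel of $H$ gives $\|H\|_2^2=\int V_\Omega\dd\mu$. The function
\[
u(t):=\frac2\pi\int_1^\infty\frac{1-\cos st}{s^2}\dd s=|t|-\frac2\pi\int_0^1\frac{1-\cos st}{s^2}\dd s
\]
is bounded and equals $|t|+O(t^2)$. By \eqref{cov} and \eqref{small}, replacing $V_\Omega(z)$ by $\frac12\int_{\partial\Omega}u(n\cdot z)\dd\tau$ changes $\int V_\Omega\dd\mu$ by $o(N)$. By \eqref{planch}, and by \eqref{cov} for $\Gamma$,
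\[
\frac12\int u(n\cdot z)\dd\mu(z)=\frac{L^{d-1}}{\pi(2\pi)^d}\int_{1/L}^\infty\frac{V_\Gamma(sn)}{s^2}\dd s
=\frac{N}{(2\pi)^{d+1}}\int_{\partial\Gamma}|m\cdot n|\dd\sigma+o(N),
\]
uniformly in the unit vector $n$. Now integrate over $\partial\Omega$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{virial}]
The idea is that, near each point of $\partial\Omega$, the operator $2T(1-T)$ is almost a commutator with $T$.

\emph{Step 1: an exact identity.}
Fix $e\in\R^d$ and put $b(z):=\sgn(e\cdot z)\,k(z)$, with $\sgn0:=0$. Define Hilbert--Schmidt operators $X$ and $G$ by replacing $k$ with $b$ in the kernels of $T$ and $H$:
\[
X(x,y):=\chi_\Omega(x)\,b(x-y)\,\chi_\Omega(y),\qquad G(x,y):=\big(1-\chi_\Omega(x)\big)\,b(x-y)\,\chi_\Omega(y).
\]
Since $b,k\in\mathrm L^2(\R^d)$ and convolution is commutative,
\[
\int_{\R^d}\big[b(x-q)k(q-y)-k(x-q)b(q-y)\big]\dd q=0 .
\]
Take $x,y\in\Omega$, split the integral into $q\in\Omega$ and $q\notin\Omega$, and use $k(-z)=\overline{k(z)}$ and $b(-z)=-\overline{b(z)}$. The result is
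\begin{equation}\label{key}
[X,T]=H^*G+G^*H .
\end{equation}

\emph{Step 2: its localized trace.}
We have $\|G\|_2\le\|H\|_2$, and so $\|[X,T]\|_2\le2\|H\|_2$ by \eqref{key} and $\|H\|\le1$. The hypothesis $f(0)=f(1)=0$ gives $|f(t)|^2\le Ct(1-t)$ on $[0,1]$, and so $\|f(T)\|_2\le C\|H\|_2$. Thus, by Lemma~\ref{variance},
\begin{equation}\label{big}
\|H\|_2+\|G\|_2+\|[X,T]\|_2+\|f(T)\|_2=O(\sqrt N).
\end{equation}
Let $\varphi$ be a cut-off, viewed as a multiplication operator. If $A$ is one of $T,X,G,H$, the kernel of $[\varphi,A]$ is bounded in modulus by $C\min\{1,|x-y|\}\,|k(x-y)|\,\chi_\Omega(y)$. The first bound in \eqref{moments} therefore gives
\begin{equation}\label{little}
\|[\varphi,A]\|_2=O(L^{(d-1)/2})=o(\sqrt N).
\end{equation}
This extends to $G^*$, to $H^*$, and, by the Leibniz rule, to each fixed power of $T$.

By the Cauchy--Schwarz inequality, the trace of a product is $o(N)$ if it has one factor from \eqref{big}, one factor from \eqref{little}, and otherwise uniformly bounded factors. We use this three times. First, by cyclicity,
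\[
\Tr\big(\varphi\,[X,f(T)]\big)=\Tr\big([\varphi,X]\,f(T)\big)=o(N).
\]
Second, for $\ell\ge1$, moving $\varphi$ past $T^\nu$ gives
\[
\Tr\big(\varphi\,[X,T^\ell]\big)=\sum_{\nu=0}^{\ell-1}\Tr\big(T^{\ell-1-\nu}\varphi\,T^\nu[X,T]\big)=\Tr\big(\ell\,T^{\ell-1}\varphi\,[X,T]\big)+o(N).
\]
Together these show that $\Tr\big(f'(T)\varphi[X,T]\big)=o(N)$. Third, we insert \eqref{key} and move $\varphi$ past $H^*$ and $G^*$, obtaining
\begin{equation}\label{local}
\Tr\Big(f'(T)\big[H^*(\varphi G)+(\varphi G)^*H\big]\Big)=o(N).
\end{equation}

\emph{Step 3: choosing $e$ close to the normal.}
Let $\varepsilon>0$. There are finitely many cut-offs $\varphi_j$ with $\sum_j\varphi_j=1$ on $\R^d$, and vectors $e_j\in\R^d$, such that
\[
\sum_j\int_{\partial\Omega}\varphi_j\,|n-e_j|\dd\tau\le\varepsilon .
\]
Indeed, approximate $n$ in $\mathrm L^1(\tau)$ by a continuous vector field of compact support, and take a partition of unity such that this field is nearly constant on the support of each $\varphi_j$. Let $G_j$ be the operator $G$ for $e=e_j$, and put $K:=\sum_j\varphi_jG_j$. Summing \eqref{local} over $j$ gives $\Tr\big(f'(T)[H^*K+K^*H]\big)=o(N)$. Hence
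\begin{equation}\label{almost}
\big|\Tr\big(f'(T)H^*H\big)\big|\le\max_{[0,1]}|f'|\;\|H\|_2\,\|H-K\|_2+o(N).
\end{equation}

At the point $(x,x-z)$ the kernel of $H-K$ vanishes unless $x\in(\Omega+z)\setminus\Omega$, and then it equals $k(z)\sum_j\varphi_j(x)\big(1-\sgn(e_j\cdot z)\big)$. By convexity of the square,
\[
\|H-K\|_2^2\le4\int w\dd\mu,\qquad w(z):=\sum_{j:\ e_j\cdot z\le0}\ \int_{(\Omega+z)\setminus\Omega}\varphi_j\dd x\ \le|\Omega| .
\]
If $e_j\cdot z\le0$, then $(n\cdot z)_+\le|n-e_j||z|$. So \eqref{flux} gives $w(z)\le\varepsilon|z|+C_\varepsilon|z|^2$, and \eqref{small} gives
\[
\limsup_{L\to\infty}N^{-1}\|H-K\|_2^2\le4C_0\,\varepsilon .
\]
Since $\|H\|_2=O(\sqrt N)$ and $\varepsilon$ is arbitrary, the left side of \eqref{almost} is $o(N)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{schatten}]
We use two textbook properties of the quasi-norms with $0<\kappa\le1$, see \cite[Chapter 11]{BS}. They are $\|BAB'\|_\kappa\le\|B\|\,\|A\|_\kappa\|B'\|$ and, for finite or convergent infinite sums,
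\begin{equation}\label{triangle}
\Big\|\sum_jA_j\Big\|_\kappa^\kappa\le\sum_j\|A_j\|_\kappa^\kappa .
\end{equation}
Being covered by finitely many bounded Lipschitz graphs, $\partial\Gamma$ and $\partial\Omega$ can each be covered by at most $C\delta^{1-d}$ balls of radius $\delta$, for $0<\delta\le1$. Below, cubes are axis-parallel, and constants may depend on $\kappa$ but not on the scale $r\in[1/L,1]$.

\emph{Step 1: a single scale.}
If $U$ and $Y$ are cubes of sides $r$ and $1/r$, then $\|\chi_Y(P)\chi_U(Q)\|_\kappa\le C$. Indeed, by translations and a dilatation we may assume $U=Y=[0,1]^d$. The series $e^{-ip\cdot q}=\sum_{\nu\in\mathbb N_0^d}(-ip)^\nu q^\nu/\nu!$ then splits the Fourier transformation from $U$ to $Y$ into rank-one operators of norm at most $1/\nu!$, and \eqref{triangle} applies.

Now let $a$ be a measurable function with
\begin{equation}\label{decay}
|a(p)|\le C\big(1+r\dist(p,L\partial\Gamma)\big)^{-(d+1)/\kappa}.
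\end{equation}
Cover $L\partial\Gamma$ by at most $C(Lr)^{d-1}$ balls of radius $1/r$ with centers $p_j$. Then $|a(p)|^\kappa\le C\sum_j(1+r|p-p_j|)^{-d-1}$. Tiling momentum space by cubes $Y$ of side $1/r$, we get from \eqref{triangle}
\[
\|a(P)\chi_U(Q)\|_\kappa^\kappa\le C\sum_Y\sup_Y|a|^\kappa\le C(Lr)^{d-1}.
\]
So if a measurable set $\Lambda$ is covered by at most $Cr^{1-d}$ cubes of side $r$, then
\begin{equation}\label{scale}
\|a(P)\chi_\Lambda(Q)\|_\kappa^\kappa\le CL^{d-1}.
\end{equation}

\emph{Step 2: summing the scales.}
Fix a Schwartz function $\rho$ with integral $1$ such that $\eta(z):=\int\rho(\xi)e^{i\xi\cdot z}\dd\xi$ vanishes for $|z|>1$. Put
\[
a_r(p):=\int\chi_{L\Gamma}(p-\xi/r)\,\rho(\xi)\dd\xi .
\]
The convolution kernel of $a_r(P)$ is $k(z)\eta(z/r)$, which vanishes for $|z|>r$. Moreover, $|a_r(p)-\chi_{L\Gamma}(p)|$ is at most the integral of $|\rho|$ over $|\xi|\ge r\dist(p,L\partial\Gamma)$. Thus $a_r-\chi_{L\Gamma}$ satisfies \eqref{decay}. For $r=1/L$ so does $\chi_{L\Gamma}$ itself, because $\Gamma$ is bounded. With $r_j:=2^j/L$ and $M:=\lfloor\log_2L\rfloor$ write
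\[
\chi_{L\Gamma}=a_{r_0}+\sum_{j=1}^M\big(a_{r_j}-a_{r_{j-1}}\big)+\big(\chi_{L\Gamma}-a_{r_M}\big).
\]
The $M+2$ terms satisfy \eqref{decay} with $r=r_0,r_1,\dots,r_M,r_M$, respectively.

For each term $a$ except the last, the convolution kernel of $a(P)$ vanishes for $|z|>r$. Therefore
\[
(1-F)\,a(P)\,F=(1-F)\,a(P)\,\chi_\Lambda(Q),\qquad \Lambda:=\{q\in\Omega:\dist(q,\partial\Omega)\le r\},
\]
and \eqref{scale} applies. For the last term \eqref{scale} applies with $\Lambda=\Omega$, since $r_M>1/2$. By \eqref{triangle} we conclude that $\|H\|_\kappa^\kappa\le C(M+2)L^{d-1}\le CN$.
\end{proof}

\paragraph{Concluding remarks.}
The proof produces the two factors in \eqref{widom} separately. The geometric factor $J$ comes from a single Hilbert--Schmidt norm, which is the variance of the particle number in $L\Omega$. The universal factor $I(g)$ comes from the identity \eqref{key}. If each eigenvalue $t$ of $T$ is given the weight $t(1-t)/N$, then by Lemma~\ref{virial} every limiting measure on $[0,1]$ annihilates the derivatives of polynomials vanishing at both endpoints. Only multiples of Lebesgue measure do so. This explains why the ratio of $S_\alpha$ to the variance tends to $\pi^2(1+\alpha)/(6\alpha)$, whatever the dimension and the shapes of the two regions.

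The regularity of the boundaries entered Lemmas~\ref{variance} and~\ref{virial} only through the divergence theorem, and Lemma~\ref{schatten} only through a covering number. For this reason corners and edges, as well as pairs of boundary points with $m\cdot n=0$, required no separate treatment.

\bigskip
\noindent APPENDIX: The value of $I(h_\alpha)$

\medskip\noindent
We use the symmetry $h_\alpha(t)=h_\alpha(1-t)$ and substitute $t=s/(1+s)$ on $[0,1/2]$, so that $\mathrm dt/[t(1-t)]=\mathrm ds/s$. Recall that $\int_0^1s^{-1}\ln(1+s)\dd s=\sum_{j\ge1}(-1)^{j-1}j^{-2}=\pi^2/12$. For $\alpha\ne1$ this yields
\[
I(h_\alpha)=\frac1{2\pi^2(1-\alpha)}\int_0^1\big[\ln(1+s^\alpha)-\alpha\ln(1+s)\big]\frac{\mathrm ds}s
=\frac{\alpha^{-1}-\alpha}{24(1-\alpha)}=\frac{1+\alpha}{24\alpha}.
\]
For $\alpha=1$, an integration by parts in the second term gives
\[
I(h_1)=\frac1{2\pi^2}\int_0^1\Big[\frac{\ln(1+s)}s-\frac{\ln s}{1+s}\Big]\dd s=\frac1{12}.
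\]

\end{document}
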